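\documentclass[11pt, leqno]{amsart}
\usepackage{amsthm, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}

\newcommand{\C}{{\mathbf C}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\Gm}{{\mathbf G}_m}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Enriques surfaces over the integers]{Nets of quadrics and the moduli of Enriques surfaces over the integers}
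\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{}
Let $k$ be an algebraically closed field of any characteristic. An Enriques surface over $k$ is a smooth connected projective surface $Y$ with numerically trivial canonical bundle and $b_2(Y)=10$ ([BM]). It is \emph{classical} if ${\rm H}^1(Y,\O_Y)=0$. This holds unless $k$ has characteristic $2$ and $\Pic^\tau_Y$ is $\mu_2$ (then $Y$ is \emph{ordinary}) or $\alpha_2$ (then $Y$ is \emph{supersingular}). A \emph{family} is a smooth proper morphism of algebraic spaces $f:Y\to T$ whose geometric fibers are Enriques surfaces. Its Hodge bundle is the line bundle
$$
\lambda=\lambda(Y)=f_*(\omega_{Y/T}^{\otimes 2}).
$$

Borcherds [B] proved that the coarse moduli space of complex Enriques surfaces is quasi-affine, so that complete families over $\C$ are isotrivial ([BKPS]). Pappas [P] deduced this from the Baily--Borel theorem by showing, with Grothendieck--Riemann--Roch, that $\lambda$ is torsion. He noted that $\lambda$ is also torsion for families of classical surfaces in positive characteristic. In odd characteristic, this and the ampleness of the Hodge bundle for $K3$ surfaces ([Ma], [MP]) rule out non-isotrivial complete families. Liedtke [L] constructed a stack of polarized Enriques surfaces over $\Z$. In characteristic $2$, Ekedahl, Hyland and Shepherd-Barron [EHS] described an open part of its simply connected locus by periods; this part is covered by rational curves, which are not complete.

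In this note we determine what becomes of the theorem of Borcherds over $\Z$. It holds for classical surfaces, the prime $2$ included. It fails for the whole moduli space, and we find the exact extent of the failure.

\begin{thm}\label{main}
Enriques surfaces have a coarse moduli scheme $M$ over $\Z$. It is normal, integral and flat of relative dimension $10$, and $M\otimes\C$ is the coarse moduli space of complex Enriques surfaces.

(i) A positive power of $\lambda$ descends to an ample line bundle on $M$. There is a projective family whose classifying morphism to $M$ is finite and surjective.

(ii) The classical surfaces form a quasi-affine open subscheme of $M$. So do the surfaces whose canonical double cover is \'etale. In particular, $M\otimes\Z[1/2]$ is quasi-affine.

(iii) Let $k$ have characteristic $2$. The largest dimension of a complete subvariety of $M\otimes k$ is $8$. Any finite set of non-classical surfaces lies on an irreducible complete subvariety of dimension $8$; if the given surfaces are supersingular, it can be chosen inside the supersingular locus. An irreducible complete subvariety of positive dimension contains a supersingular surface and no classical one.
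\end{thm}

\begin{cor}
If a family over a connected proper $k$-scheme has one classical fiber, then all its closed fibers are isomorphic. In characteristic $2$ there is a smooth projective family of supersingular Enriques surfaces over a projective variety of dimension $8$ in which each surface occurs only finitely often. No family over a complete variety of dimension $9$ or more has this finiteness property.
\end{cor}

The corollary is immediate from the theorem. To prove the theorem we write the canonical cover as an intersection of three invariant quadrics in $\PP^5$, following Cossec [C], Verra [V], Bombieri--Mumford [BM] and Liedtke [L]. The main observation is that these nets of quadrics, with arbitrary singularities allowed, form an \emph{affine} scheme over $\Z$. This comes from a product of two resultants, which also takes over the role of Grothendieck--Riemann--Roch. Over $\C$ that product is the expression for the square of the Borcherds $\Phi$-function found by Kawaguchi, Mukai and Yoshikawa [KMY]. Geometric invariant theory replaces the Baily--Borel theorem. Stability is checked with discrepancies, in the spirit of Matsusaka--Mumford [MM] and Odaka [O].

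\section{}
Our general reference for Enriques surfaces is [CD]. We write RDP for rational double point. A \emph{trait} is the spectrum of a complete discrete valuation ring with algebraically closed residue field; we freely replace a trait by one that dominates it. We use the following known results.

\smallskip
(a) ([EHS, Cor.~4.3], [BM], [L, \S1].) For any family, $\Pic^\tau$ is finite locally free of order $2$, and $\Num=\Pic/\Pic^\tau$ is locally constant with fiber the even unimodular lattice of signature $(1,9)$. Thus $\Pic$ is flat. Let $G$ be the Cartier dual of $\Pic^\tau$. Under Raynaud's isomorphism ${\rm R}^1f_*G={\mathcal H}om(G^\vee,\Pic)$, the inclusion of $\Pic^\tau$ gives, locally for the flat topology on the base, a $G$-torsor over $Y$. This is the \emph{canonical cover}. One has $h^2(Y,T_Y)\le1$, and $h^2(Y,T_Y)=0$ in characteristic $0$. Enriques surfaces exist in every characteristic, and all three kinds exist in characteristic $2$.

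\smallskip
(b) ([CD, Thm.~4.4.1], [L, \S\S2--3].) A \emph{Cossec--Verra polarization}, here simply a \emph{polarization}, is a globally generated line bundle $L$ with $L^2=4$. Equivalently, $L$ is nef, $L^2=4$, and $|L\cdot v|\ge2$ for every nonzero isotropic $v\in\Num(Y)$. As ${\rm H}^1(Y,L)=0$, this is an open condition in families. Every Enriques surface has a polarization. The section ring of the pull-back of $L$ to the canonical cover is the coordinate ring of a complete intersection $X$ of three quadrics in $\PP^5$. The group $G$ acts freely on $X$, and $X/G$ is the surface with RDPs obtained by contracting the curves orthogonal to $L$.

\smallskip
(c) ([A].) A flat projective family of surfaces with RDPs over a trait has, after a finite base change, a simultaneous minimal resolution by an algebraic space.

\smallskip
(d) ([LM, \S4].) Let $Y$ be a family over a trait of generic characteristic $0$, and let $L$ be ample on the generic fiber. There is a family $Y^+$ with the same generic fiber, isomorphic to $Y$ outside finitely many curves in the special fibers, on which $L$ has nef specialization. In particular $\lambda(Y^+)=\lambda(Y)$.

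\smallskip
(e) In characteristic $0$, an Enriques surface has finitely many polarizations up to automorphisms ([N]; see [BMS] for all characteristics), and its automorphisms act on $\lambda$ through a finite group ([U, Thm.~14.10]). There are complex Enriques surfaces without $(-2)$-curves ([BPV]).

\smallskip
By [OT], a finite locally free group scheme of order $2$ is locally of the form
$$
G=\Spec\O[\eps]/(\eps^2-a\eps),\qquad \eps\mapsto\eps\otimes1+1\otimes\eps-b\,\eps\otimes\eps,\qquad ab=2 .
$$
It is \'etale where $a\ne0$, and its dual is \'etale where $b\neq0$. If $\ell$ is the inverse of the augmentation ideal, then $a$ and $b$ are intrinsically sections of $\ell$ and $\ell^{-1}$. A representation of $G$ is a module $V$ with an operator $D$ such that $D^2=-bD$; the coaction is $v\mapsto v+\eps Dv$.

Suppose that $V$ is free of rank $6$. Call a basis $e_1,e_2,e_3,f_1,f_2,f_3$ \emph{standard} if $e_i=(D+b)f_i$. Then
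$$
De_i=0,\qquad Df_i=e_i':=e_i-bf_i ,
$$
and $V$ is a sum of three regular representations. In this case $\Sym^2V$ is a sum of nine regular and three trivial representations. Its invariants have the basis of twelve elements
\begin{equation}\label{inv}
e_ie_j\ \ (i\le j),\qquad f_i^2-ae_if_i,\qquad e_if_j+e_jf_i-bf_if_j\ \ (i<j).
\end{equation}
The geometric points of $\PP^5=\Proj\Sym V$ with nontrivial stabilizer are those of the two planes $e=0$ and $e'=0$. Over an algebraically closed field, a standard basis exists if and only if $D$ has rank $3$. If the rank is not $3$, then $D$ has an eigenspace of dimension at least $4$, and $G$ fixes a $\PP^3$ pointwise.

Let $\overline Z$ be the affine $\Z$-scheme of tuples $(a,b,D,Q_1,Q_2,Q_3)$, where $ab=2$, $D$ is an operator on $V=\O^6$ with $D^2=-bD$, and the $Q_i\in\Sym^2V$ are invariant. We view $Q$ as a map from $W=\O^3$ to $\Sym^2V$. Let $Z\subset\overline Z$ be the open subscheme where $G$ acts freely on
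$$
X=\{Q_1=Q_2=Q_3=0\}\subset\PP^5 .
$$
The group $\GL(V)\times\GL(W)\times\Gm$ acts on $Z$, the last factor by rescaling $\eps$. The scalars $(t,t^2,1)$ act trivially. We let $\Gamma$ be the quotient by them; it is reductive of relative dimension $45$. Put $\mu=\det V\otimes(\det W)^{-1}$.

\begin{prop}\label{affine}
The scheme $Z$ is affine, regular and integral. It is smooth over $\Z[a,b]/(ab-2)$, with geometrically irreducible fibers of dimension $54$. There is a $\Gamma$-equivariant isomorphism $\mu^{\otimes8}\simeq\ell^{\otimes24}$ on $Z$.
\end{prop}

\begin{proof}
Three quadrics in $\PP^3$ have a common zero, so $D$ has rank $3$ everywhere on $Z$. The standard bases therefore form an open subscheme of the vector bundle $V^3$ which surjects onto $Z$. By (\ref{inv}), this subscheme is the product of $\GL_6$ with an open subset of affine $36$-space over the regular domain $\Z[a,b]/(ab-2)$. The open subset contains the section $Q_i=f_i^2-ae_if_i$. This proves everything but the affineness and the last assertion.

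Let $Z'\to\overline Z$ be the projective scheme of pairs of subbundles $E,E'\subset V$ of rank $3$ with
$$
(D+b)V\subset E,\qquad DE=0,\qquad DV\subset E',\qquad (D+b)E'=0 .
$$
The resultant of the images of the $Q_i$ in $\Sym^2(V/E)$ is an invariant section $r$ of $\det(V/E)^{8}\otimes(\det W)^{-4}$. Define $r'$ likewise with $E'$. Let $d$ be the determinant of $D:V/E\to E'\otimes\ell^{-1}$. Then
$$
\Psi=r\,r'\,d^{\,8}
$$
is an invariant section of $\mu^{8}\otimes\ell^{-24}$ on $Z'$. Where $d$ is invertible we have $E=\ker D$ and $E'={\rm im}\,D$. In a standard basis these are spanned by the $e_i$ and by the $e_i'$, so $rr'\ne0$ says that $X$ misses both fixed planes. Hence $\{\Psi\ne0\}$ maps isomorphically onto $Z$, and $\Psi$ gives the isomorphism.

If we forget the group action, $\Psi$ is a function. The morphism $Z'\to\overline Z\times{\mathbf A}^1$ that it defines is proper. Over $\overline Z\times\Gm$ it is also quasi-finite, hence finite. So $Z$ is affine.
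\end{proof}

The fibers of $X\to Z$ miss a plane, so they are complete intersection surfaces. Therefore $Y=X/G$ is flat and projective over $Z$ with Gorenstein fibers, and its formation commutes with base change. The bundle $\O(1)$ descends to a relatively ample bundle $L$ on $Y$, which is generated by the $e_i$. We write $\pi:X\to Y$ and $f:Y\to Z$ for the projections, and again put $\lambda=f_*(\omega_{Y/Z}^{\otimes2})$.

\begin{lemma}\label{hodge}
The sheaf $\lambda$ is a line bundle, compatible with base change, and $f^*\lambda=\omega_{Y/Z}^{\otimes2}$. We have $\lambda^{\otimes4}\simeq\ell^{\otimes16}$ equivariantly.
\end{lemma}

\begin{proof}
By adjunction, $\omega_{X/Z}$ is the pull-back of $\mu$. As $\pi$ is flat of degree $2$, we have $\omega_{X/Y}=\pi^*(\pi_*\O_X/\O_Y)^{-1}$. Since $X\times_YX=G\times X$, this is the pull-back of $\ell$. Hence $\pi^*\omega_{Y/Z}=\pi^*f^*(\mu\otimes\ell^{-1})$. Taking norms gives $\omega_{Y/Z}^{\otimes2}=f^*(\mu^2\otimes\ell^{-2})$. Now $f_*\O_Y=\O_Z$ universally, because the same holds for $X$. So $\lambda=\mu^2\otimes\ell^{-2}$, and we apply Proposition \ref{affine}.
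\end{proof}

Let $Z^0\subset Z$ be the open subscheme over which the geometric fibers $Y_z$ have at most RDPs.

\begin{prop}\label{dict}
(i) Passing to the minimal resolution of $Y_z$ gives a bijection from $Z^0(k)/\Gamma(k)$ to the set of isomorphism classes of polarized Enriques surfaces over $k$. The stabilizers of points of $Z^0$ are finite.

(ii) A polarized family over $T$ defines, locally for the flat topology, a morphism $T\to Z^0$. It is locally unique up to $\Gamma$, and it identifies the Hodge bundles.

(iii) The complement of $Z^0$ in $Z$ has codimension at least $2$.
\end{prop}

\begin{proof}
We begin with (ii). Choose a canonical cover. Let $V$ be the direct image on $T$ of the pull-back of $L$, and let $W\subset\Sym^2V$ be the quadratic relations. By (b) and cohomology and base change, these are bundles of ranks $6$ and $3$. The action on the fibers of $X$ is free, so $V$ locally has a standard basis. The map $(\Sym^2V)^G\to f_*L^{\otimes2}$ goes from rank $12$ to rank $9$, and on each fiber its kernel lies in $W$. So it is surjective with kernel $W$. Thus $W$ consists of invariants, and we get the morphism. The resulting map from the family to $X/G$ is fiberwise a minimal resolution of RDPs, so it is crepant.

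(i) The line bundle $\pi_*\O_X/\O_Y$ is numerically trivial on $Y_z$. Hence $\chi(\O_{Y_z})=\frac12\chi(\O_{X_z})=1$. By Lemma \ref{hodge} the minimal resolution is an Enriques surface, and $L$ is a polarization on it. The torsor $X_z$ is nontrivial, also on the resolution, since its global functions are constant. It thus induces an isomorphism $G^\vee\simeq\Pic^\tau$, and so it is the canonical cover. Therefore (ii) gives the inverse map. An element of the stabilizer of $z$ acting trivially on $Y_z$ acts trivially on $G$, so it comes from $G(k)$. A linear algebraic group acting faithfully on a non-ruled surface is finite. So the stabilizer is finite.

(iii) By (a), $Z^0$ meets each irreducible component of each fiber of $Z\to\Spec\Z$. It remains to work over $\C$, where the invariant quadrics are the sums $q(e)+q'(e')$. The group $\GL_3\times\GL_3$ is transitive on the complement of the fixed planes. The nets for which $X$ is singular at the point $p$ with $e=e'=(0,0,1)$ form an irreducible determinantal variety. So the locus of singular $Y_z$ is irreducible. It is a proper closed subset by Bertini's theorem. It meets $Z^0$: if $Q_1$ is nondegenerate in $e_1,e_2,e_1',e_2'$, and $Q_2,Q_3$ are general through $p$, then the only singularity of $Y_z$ is a node. The claim follows.
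\end{proof}

\section{}
The next lemma will be used both for stability and for removing the polarization.

\begin{lemma}\label{key}
Let $\Spec R$ be a trait with function field $K$. Let $Y_1$ be a family over $R$, and let $Y_2=Y_z$ for some $z\in Z(R)$ with generic point in $Z^0$. Suppose that $Y_{1,K}$ is the minimal resolution of $Y_{2,K}$. Then
$$
\lambda(Y_1)\subset\lambda(Y_2)
$$
as lattices in $\lambda(Y_{1,K})$. If they are equal, then $z\in Z^0(R)$, and the special fiber of $Y_1$ is isomorphic to the minimal resolution of that of $Y_2$.
\end{lemma}

\begin{proof}
Let $Y_3$ be the normalized graph of the birational map $Y_1\dashrightarrow Y_2$, with projections $p_1,p_2$. Let $\eta$ be a generic point of the special fiber $Y_0$ of $Y_2$. Then $p_2$ is finite over $\eta$; let $\xi$ be a point above $\eta$. At $\xi$ we have
$$
\omega_{Y_3/R}=p_1^*\omega_{Y_1/R}(E)=\mathfrak c\cdot p_2^*\omega_{Y_2/R},
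$$
where $\mathfrak c$ is the conductor and $E$ is the discrepancy. Since $Y_1$ is regular, $\ord_\xi E\ge0$, with equality only if $p_1$ is an isomorphism at $\xi$. Let $s_i$ generate $\lambda(Y_i)$ and write $s_1=us_2$. As $s_i$ trivializes $\omega_{Y_i/R}^{\otimes2}$, we get
$$
\ord_\xi u=2\ord_\xi E+2\ord_\xi\mathfrak c\ \ge\ 0 .
$$
This is the inclusion.

If $u$ is a unit, both projections are isomorphisms at every such $\xi$. Then $Y_0$ is irreducible and generically reduced, hence integral, and it is birational to the special fiber of $Y_1$. Let $Y'$ be the minimal resolution of the normalization of $Y_0$. Then $K_{Y'}$ is the pull-back of $K_{Y_0}$ minus an effective divisor $\Delta$, and $\Delta=0$ only if $Y_0$ is normal with at most RDPs. But $2K_{Y_0}$ is trivial and $|2K_{Y'}|$ is nonempty. So $\Delta=0$. In particular $Y'$ is minimal, and so it is isomorphic to the special fiber of $Y_1$.
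\end{proof}

Now set
$$
A=\bigoplus_{n\ge0}{\rm H}^0(Z,\lambda^{\otimes n})^\Gamma,\qquad \overline N=\Proj A .
$$
Let $Z^{ss}$ be the locus where some element of $A$ of positive degree does not vanish. Since $Z$ is affine, geometric invariant theory over $\Z$ ([S], [MFK]) gives the following. The normal domain $A$ is finitely generated. The geometric points of $\overline N$ correspond to the closed orbits in the geometric fibers of $Z^{ss}$. Invariant closed subsets of $Z^{ss}$ have closed images, also after base change; so a trait in $\overline N$ lifts to $Z^{ss}$ after extension. An invariant section over an invariant closed subscheme of $Z\otimes k$ has a power which comes from $A\otimes k$. We call a point \emph{stable} if it lies in $Z^{ss}$, its orbit is closed there, and its stabilizer is finite.

\begin{prop}\label{stable}
Every geometric point of $Z^0$ is stable.
\end{prop}

\begin{proof}
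Let $z\in Z^0(k)$ and let $\hat z$ be a nonzero vector over $z$ in the total space of $\lambda^{-1}$, which is affine. By the Hilbert--Mumford criterion, it suffices to show that a cocharacter $\rho$ of $\Gamma$ is trivial if $\lim_{t\to0}\rho(t)\hat z$ exists.

In that case $\rho(t)z$ is a point of $Z(k[[t]])$. Let $Y_2$ be the corresponding surface over $k[[t]]$, and let $Y_1$ be the constant family given by the minimal resolution of $Y_z$. We compare the generic fibers by means of $\rho(t)$. The existence of the limit says that $\lambda(Y_1)^{-1}\subset\lambda(Y_2)^{-1}$. By Lemma \ref{key} the lattices are equal and $\lim\rho(t)z$ lies in $Z^0$. This point is fixed by $\rho$ and has finite stabilizer. So $\rho$ is trivial.
\end{proof}

Thus $Z^0$ is the inverse image of an open subscheme $N\subset\overline N$, of relative dimension $10$ over $\Z$. The geometric points of $N$ are the classes $[Y,L]$ of polarized Enriques surfaces. By Proposition \ref{dict} (ii), an element $\sigma\in A_n$ has a value $\sigma(Y,L)\in{\rm H}^0(T,\lambda^{\otimes n})$ on every polarized family.

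\section{}
We now remove the polarization. Call $Y$ \emph{generic} if $[Y,L]$ lies over the generic point of $N$ for one $L$. This then holds for every polarization $L'$. Indeed, $Y$ and all its line bundles are defined over the algebraic closure of the residue field of $[Y,L']$, so that field has characteristic $0$ and transcendence degree $10$. Any two generic polarized surfaces become isomorphic after suitable embeddings of their base fields into a common field.

Since $Z$ is integral, (c) shows that every Enriques surface is the specialization of a generic one along a trait. So by (e), a generic surface has no $(-2)$-curves, and all its polarizations are ample.

For generic $Y$, let $\Sigma(Y)$ be the set of graded homomorphisms
$$
A\to\bigoplus_n\lambda(Y)^{\otimes n},\qquad\sigma\mapsto\sigma(Y,L),
$$
as $L$ varies. They are injective, and by (e) there are finitely many. Let $B\subset A$ be the graded subring on which they all agree. It does not depend on $Y$.

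\begin{lemma}\label{integral}
The ring $B$ is normal and finitely generated, and $A$ is finite over $B$.
\end{lemma}

\begin{proof}
For homogeneous $\sigma\in A$ consider
\begin{equation}\label{charpoly}
\prod_{\iota\in\Sigma(Y)}(x-\iota(\sigma)) .
\end{equation}
Its coefficients depend functorially on $Y$ alone. Take for $Y$ the geometric generic fiber over $Z$. By Galois descent, the coefficients are $\Gamma$-invariant rational sections of powers of $\lambda$ on $Z$.

A point of codimension one of $Z$ lies in $Z^0$. Over a suitable trait dominating its local ring, $Y$ has a smooth model $Y_1$ with the same Hodge bundle, by (c). Given a polarization $L$ of $Y$, (d) provides a model $Y_1^+$ on which $L$ has nef specialization. By the numerical criterion in (b), $L$ is then a polarization of $Y_1^+$. So $\sigma(Y,L)$ lies in the relevant power of $\lambda(Y_1^+)=\lambda(Y_1)$. The coefficients of (\ref{charpoly}) therefore have no poles. They lie in $A$, and by construction in $B$.

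Thus $A$ is integral over $B$, and the finiteness statements follow from the Artin--Tate lemma. Finally, $B=A\cap{\rm Frac}(B)$, so $B$ is normal.
\end{proof}

We need an auxiliary stack. Fix an integer $d>0$ such that the lattice in (a) has a vector of square $d$ orthogonal to no vector of square $-2$. Let $\mathcal P$ be the stack of pairs $(Y,h)$, where $Y$ is a family and $h$ is an ample section of $\Num$ with these two properties. For such a class, nef implies ample. Reflections in $(-2)$-curves move any class in the positive cone into the nef cone. So by (a), every family lifts to $\mathcal P$ \'etale locally. By the boundedness and separatedness theorems of [MM], $\mathcal P$ is an algebraic stack of finite type over $\Z$ with finite diagonal. The generic surfaces are dense in it.

\begin{lemma}\label{indep}
For $\sigma\in B$ and any polarized family, $\sigma(Y,L)$ is independent of $L$.
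\end{lemma}

\begin{proof}
Suppose first that the base is a geometric point. Write $Y$ as the specialization of a generic surface. Any two polarizations lift along the trait, because $\Pic$ is flat. The two values agree on the generic fiber, hence on $Y$.

In general it suffices to treat the universal case. Let $T\to\mathcal P$ be a smooth cover, and let $T'\subset\Pic\times_T\Pic$ be the open subspace of pairs of polarizations. We only need to show that $T'$ is reduced. The deformations of $(Y,h)$ are those of $Y$, and $h^2(T_Y)\le1$. So $T$ has at most hypersurface singularities, and it has no embedded components. Its part in characteristic $0$ is dense and smooth. Hence $T$ is flat over $\Z$. The space $T'$ is flat over $T$, and \'etale over $T$ in characteristic $0$. So it is reduced.
\end{proof}

Set $\overline M=\Proj B$. This is a normal integral scheme, and $\overline N\to\overline M$ is finite and surjective.

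\begin{prop}\label{fibers}
Points $n_1\in N(k)$ and $n_2\in\overline N(k)$ have the same image in $\overline M$ if and only if $n_2\in N(k)$ and the two underlying Enriques surfaces are isomorphic.
\end{prop}

\begin{proof}
The condition is sufficient by Lemma \ref{indep}. Conversely, suppose that the images agree. As $\overline M$ is normal, $\overline N\to\overline M$ is universally open. So each irreducible component of $\overline N\times_{\overline M}\overline N$ dominates both factors. Choose a trait joining the generic point of a component to $(n_1,n_2)$. Lift its two projections to $z_1,z_2\in Z^{ss}(R)$. Then $z_1\in Z^0(R)$, and the two geometric generic fibers $Y$ and $Y'$ are generic.

We claim that $Y\simeq Y'$. Let $\iota'\in\Sigma(Y')$ be evaluation at $z_2$. The two generic points have the same image in $\overline M$. So for a suitable identification $\lambda(Y)\simeq\lambda(Y')$, the map $\iota'$ agrees on $B$ with the elements of $\Sigma(Y)$. Hence $\iota'(\sigma)$ is a root of (\ref{charpoly}) for each $\sigma\in A_n$. The space $A_n\otimes\Q$ is not a finite union of proper subspaces, so $\iota'$ agrees on all of $A_n$ with one element of $\Sigma(Y)$. For sufficiently divisible $n$, this means that the generic point of $z_2$ maps to a point $[Y,L]$ of $N$. This proves the claim.

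Choose $\sigma\in B_n$, with $n>0$, not vanishing at $n_1$. Then $\sigma(z_i)$ generates $\lambda(Y_{z_i})^{\otimes n}$ for $i=1,2$. These two generators correspond under $Y\simeq Y'$, because $\sigma\in B$. Now apply Lemma \ref{key} to $Y_{z_2}$ and a simultaneous resolution of $Y_{z_1}$.
\end{proof}

It follows that $N$ is the inverse image of an open subscheme $M\subset\overline M$, and that the geometric points of $M$ are the isomorphism classes of Enriques surfaces. The morphism $N\to M$ is finite and surjective.

\begin{proof}[Proof of Theorem \ref{main}, except (iii)]
By (a) and (b), any family $Y\to T$ has a polarization locally for the flat topology. By Lemma \ref{indep} we obtain a homomorphism $B\to\bigoplus{\rm H}^0(T,\lambda^{\otimes n})$, which has no base points by Proposition \ref{stable}. This defines the classifying morphism $T\to M$. For sufficiently divisible $n$, it pulls the ample bundle $\O(n)$ back to $\lambda^{\otimes n}$.

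By [EHKV, Thm.~2.7], $\mathcal P$ has a finite surjective cover by a scheme. Let $U$ be a reduced irreducible component of this cover which dominates a component of $\mathcal P$. It is separated, it dominates $M$, and it carries a projective family. We check that $U\to M$ is proper. It suffices to consider a trait in $M$ whose generic point is lifted to the generic point of $U$. Lift the trait to $N$ and then to $Z^0$. By (c) and (d), the generic fiber has a smooth model on which $h$ is nef, hence ample. This extends the trait in $\mathcal P$, and so in $U$. Moreover, $U\to M$ is quasi-finite, because $\Num(Y)$ is countable even when the base field is not. So it is finite and surjective.

Next, consider any natural transformation from families to the points of a scheme. Its value on $U$ is constant on the geometric fibers of $U\to M$. This finite morphism is generically separable and $M$ is normal, so the value factors uniquely through $M$. The factorization then holds for all families, since it holds on geometric points and the smooth covers of $\mathcal P$ are reduced. So $M$ is a coarse moduli scheme. The same argument applies after base change to $\C$. We have now proved the first assertions and (i).

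The classical surfaces are those with $b\ne0$, and the canonical cover is \'etale exactly when $a\ne0$. Each condition defines an open subset of $N$ which is the inverse image of an open subset of $M$. By Lemma \ref{hodge}, a power of $b^{-1}$, respectively of $a$, trivializes $\O(n)$ on this subset of $N$, for suitable $n>0$. As $M$ is normal, we can take the norm and find that a positive power of $\O(n)$ is trivial on the subset of $M$. A noetherian scheme with ample structure sheaf is quasi-affine. This proves (ii).
\end{proof}

\section{}
From now on $k$ has characteristic $2$. When $b=0$, the action of $G$ is free exactly when the coefficients of the $f_j^2$ in the $Q_i$ form an invertible matrix. Given a standard basis, the net therefore has a unique basis of the form
\begin{equation}\label{normal}
Q_i=f_i^2+ae_if_i+\gamma_i\cdot(e\times f)+q_i(e),\qquad i=1,2,3 .
\end{equation}
Here $\gamma_i\in k^3$, the $q_i$ are quadratic forms, and $\times$ is the cross product. Let $S'={\mathbf A}^{28}$ be the space of these data, and let $S={\mathbf A}^{27}$ be the hyperplane $a=0$.

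The changes of $\eps$ and of standard basis form the group $H$ of substitutions
$$
e\mapsto ge,\qquad f\mapsto tgf+me\qquad(g\in\GL_3,\ t\in\Gm,\ m\in{\rm Mat}_3).
$$
The $\Gamma$-scheme $\{b=0\}$ is induced from the $H$-scheme $S'$. The scalars of $\GL_3$ act trivially on $S'$, so stable orbits have dimension $18$. Give $a$, $\gamma$, $q$ the weights $1$, $1$, $2$. The invariant sections of $\ell^n$ on $\{b=0\}$ are then the polynomials of weight $n$ on $S'$ which are invariant under $\GL_3\ltimes{\rm Mat}_3$. Let $N'$ be the $\Proj$ of the ring they form.

All the weights are positive, so \emph{$N'$ is projective}. It is irreducible of dimension $10$, and $a=0$ defines in it an irreducible ample divisor. By Lemma \ref{hodge} and the facts recalled before Proposition \ref{stable}, $N'$ maps finitely and injectively to $\overline N\otimes k$, with image that of $Z^{ss}\cap\{b=0\}$. Let $\partial\subset N'$ be the closed set of points that do not map into $N$. Then $N'-\partial$ is finite over $M\otimes k$, and its image is the non-classical locus. We will show that $\partial$ has dimension exactly $1$.

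Consider a point of $S$. For $u\in k^3$ put $Q_u=\sum u_iQ_i$, $q_u=\sum u_iq_i$ and $\gamma(u)=\sum u_i\gamma_i$. Define $\delta(u)\in k^3$, linear in $u$, by
$$
q_u(v+v')+q_u(v)+q_u(v')=\delta(u)\cdot(v\times v') .
$$
Thus $\delta(u)=0$ if and only if $q_u$ is a square. We introduce two cubic forms:
$$
F_1(u)=\sum_ju_j\,\gamma(u)_j^2,\qquad F_2(u)=\sum_ju_j\,\delta(u)_j^2+q_u(\gamma(u)).
$$
They have weights $2$ and $4$. They are covariant under $\SL_3$, which acts on $u$ through Frobenius. If $c_i^2=u_i$, the substitution $f\mapsto f+me$ fixes $\gamma$ and adds $(c\cdot me)^2+\gamma(u)\cdot(e\times me)$ to $q_u$. Its effect is therefore
\begin{equation}\label{shift}
\delta(u)\mapsto\delta(u)+(\tr m+m)\gamma(u),\qquad F_1\mapsto F_1,\qquad F_2\mapsto F_2+(\tr m)^2F_1 .
\end{equation}
Note that $\partial F_1/\partial u_j=\gamma(u)_j^2$. So the singular points of the cubic $F_1$ are the zeros of the linear map $\gamma$.

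\begin{lemma}\label{sing}
Let $z\in S$ be stable and not in $Z^0$. Then either $\gamma=0$, or $\gamma$ has rank at least $2$ and $F_1,F_2$ have a common irreducible factor of degree $2$ or $3$.
\end{lemma}

\begin{proof}
Since $z$ is stable, no non-scalar cocharacter of $\GL_3$ has a limit at a point of its orbit. This excludes two situations.

\smallskip
($*$) $\gamma(u)=\delta(u)=0$ for some $u\ne0$. We could then arrange that $Q_1=f_1^2$, and multiply $e_1,f_1$ by $t$.

($**$) In some standard basis, $Q_1$ and $Q_2$ do not involve $e_3,f_3$. We could then multiply $e_3,f_3$ by $t^{-1}$.

\smallskip
Let $y$ be a singular point of $Y_z$. Using $H$, we move it to $e=(0,0,1)$, $f=0$. The quotient by $G$ of the chart $e_3=1$ is the affine space with coordinates
$$
e_1,\quad e_2,\quad x_1=f_1+e_1f_3,\quad x_2=f_2+e_2f_3,\quad \nu=f_3^2 .
$$
In it $Y_z$ is cut out by the $Q_i$, where now
$$
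f_i^2=x_i^2+e_i^2\nu\quad(i=1,2),\qquad e\times f=(x_2,\ x_1,\ e_1x_2+e_2x_1).
$$
The linear part of $Q_u$ at $y$ vanishes exactly when the quadric $Q_u$ does not involve $e_3,f_3$. This happens for some $u=u(y)\in\PP^2$, which is unique by ($**$). The vectors $\gamma(u)$ and $\delta(u)$ are then multiples of $(0,0,1)$, and $u_3=q_u(0,0,1)=0$. By (\ref{shift}) and ($*$), the following holds in the original basis:
\begin{equation}\label{facts}
\begin{gathered}
F_1(u)=F_2(u)=0,\qquad \textstyle\sum_j u_j\,e_j(y)^2=0,\\
e(y)=[\gamma(u)]\ \text{ if }\gamma(u)\ne0,\qquad e(y)=[\delta(u)]\ \text{ if }\gamma(u)=0 .
\end{gathered}
\end{equation}

\emph{If $y$ is an isolated singularity, it is an RDP.} We may take $u=(1,0,0)$. After rescaling, and adding linear forms in $e_1,e_2$ to $f_1,f_2$, we have
$$
Q_1=f_1^2+e_1f_2+e_2f_1\qquad\text{or}\qquad Q_1=f_1^2+e_1e_2 .
$$
Use $Q_3$ to eliminate $\nu$. The equation $Q_2$ has a nonzero linear part in $e_1,e_2,x_1,x_2$, so it defines a smooth threefold. In the first case the quadratic part of $Q_1$ is nondegenerate, so its restriction to a hyperplane is not a square. In the second case the restriction of $x_1^2+e_1e_2$ is not a square, unless the linear part of $Q_2$ involves only $e_1,e_2$. In that event, for a suitable ordering $\{i,j\}=\{1,2\}$, the equation $Q_2=0$ gives
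$$
e_j=\kappa e_i+\kappa'x_2^2+e_i\cdot(\text{linear form})+\cdots,\qquad\kappa'\ne0 .
$$
Up to terms of order $4$, the equation of $Y_z$ becomes
$$
(x_1+\sqrt\kappa\,e_i)^2+e_i\bigl(\kappa'x_2^2+e_i\cdot(\text{linear form})\bigr).
$$
So $y$ is a hypersurface double point of one of two sorts. Either its tangent cone is reduced, or the tangent cone is a double plane on which the cubic term has a simple linear factor. The blow-up of such a point has finitely many singular points on the exceptional curve, and they are again of these two sorts. Hence $y$, if isolated, is an RDP, of type $A_n$ or $D_n$ (cf.\ [Lip, \S24]).

Since $z\notin Z^0$, we conclude that $Y_z$ is singular along an irreducible curve. On it, $u(y)$ is the kernel of a matrix of constant rank, so it depends algebraically on $y$. The map $e:Y_z\to\PP^2$ is finite because $L$ is ample. By (\ref{facts}), the points $u(y)$ sweep out an irreducible curve $C$. Let $\beta=\delta$ if $\gamma$ vanishes identically on $C$, and let $\beta=\gamma$ otherwise. Then $[\beta(u)]$ is non-constant on $C$, and $\sum u_j\beta(u)_j^2=0$ there.

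If $C$ were a line, we could take it to be $u_3=0$. The identity $u_1\beta(u)_1^2+u_2\beta(u)_2^2=0$ would force $\beta(u)_1=\beta(u)_2=0$ on $C$, and $[\beta(u)]$ would be constant. So $C$ spans the plane. If $\gamma\ne0$, it follows that $\beta=\gamma$, and so $\gamma$ has rank at least $2$. The equation of $C$ divides $F_1\neq0$ and $F_2$.
\end{proof}

\begin{lemma}\label{count}
The points of $S$ which satisfy the conclusion of Lemma \ref{sing} form a set of codimension at least $9$.
\end{lemma}

\begin{proof}
The locus $\gamma=0$ has codimension $9$. For fixed $\gamma$, the map $q\mapsto F_2$ is a homomorphism of algebraic groups from $k^{18}$ to the space $k^{10}$ of cubic forms. Let $J$ be its image. For a subspace $E$ of cubics, the condition $F_2\in E$ has codimension $\dim J-\dim(J\cap E)$ in $k^{18}$.

We always have $\dim J\ge9$. Indeed, write $\delta(u)_j=\sum_i\delta_{ij}u_i$. The $q$ without terms $e_j^2$ are parametrized by the nine $\delta_{ij}$. For these $q$, the coefficient of $u_i^2u_j$ in $F_2$ is $\delta_{ij}^2$ plus a linear form in $\delta$, and such a map $k^9\to k^9$ is finite. If $\gamma$ is invertible, then $\dim J=10$. For when the $q_i$ are squares we obtain all combinations of the $u_i^2u_j$, and the coefficient of $u_1u_2u_3$ is a nonzero linear form in $q$.

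A common factor of degree $3$ means that $F_2\in kF_1$. This imposes $9$ conditions on $q$ if $\det\gamma\ne0$, and at least $8$ over the hypersurface $\det\gamma=0$. The codimension in $S$ is at least $9$ in both cases.

Finally, suppose that the common factor is an irreducible conic $C$. Then $F_1$ is singular, so $\gamma$ has rank $2$. The hypersurface $\det\gamma=0$ is irreducible, and it contains a point for which $F_1$ is the irreducible cubic $u_1^3+u_2^2u_3$. So the $\gamma$ in question have codimension at least $2$. Fix one; it determines $C$. We may assume that the kernel of $\gamma$ is $p=(0,0,1)$. This is the only singular point of $F_1$, so it lies on $C$.

The terms of $F_2$ of degree at least $2$ in $u_3$ add up to $u_3^2\sum_j\delta_{3j}^2u_j$. If $F_2$ is singular at $p$, then $\delta(p)=0$ and $q_3$ is a square. The part of $F_2$ that is linear in $u_3$ is then
$$
u_3\bigl(\delta(u)_3^2+q_3(\gamma(u))\bigr),
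$$
which is $u_3$ times a square. Thus no member of $J$ has a node at $p$. But the union of $C$ and a general line through $p$ has one. So $J$ meets the three-dimensional space of cubics divisible by $C$ in dimension at most $2$. We get at least $7$ conditions on $q$, and codimension at least $2+7=9$ in $S$.
\end{proof}

\begin{lemma}\label{strict}
The semistable locus of $S$ contains at most one closed orbit which is not stable.
\end{lemma}

\begin{proof}
Let $z$ lie on such an orbit, and let $H_z$ be the identity component of its reduced stabilizer in $H$. The $\Gamma$-orbit of $z$ is affine, so $H_z$ is reductive ([R]). It strictly contains the scalars. It lies in $\GL_3\ltimes{\rm Mat}_3$, because some invariant of positive weight is nonzero at $z$. After moving $z$, we may assume that $H_z$ has a maximal torus $\mathbf T$, of dimension at least $2$, which consists of diagonal matrices in $\GL_3$.

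If a cocharacter of $\mathbf T$ has weights $w_1,w_2,w_3$, then $Q_i$ is homogeneous of weight $2w_i$. Suppose that the weights are distinct, say $w_1>w_2>w_3$. Then $Q_i=f_i^2+c_ie_i^2$, except that $Q_2$ may also contain $e_1e_3$ and $e_1f_3+e_3f_1$. Multiply $e_1,f_1$ by $t$ and let $t\to0$. The limit lies in the orbit of the origin of $S$, which contradicts semistability.

So, up to a permutation, $\mathbf T=\{{\rm diag}(s,s,t)\}$. The fixed locus of this torus in $S$ is an affine space of dimension $9$: here $Q_1,Q_2$ involve only $e_1,e_2,f_1,f_2$, and $Q_3=f_3^2+ce_3^2$. The centralizer of $\mathbf T$ in $H$ has dimension $11$, and $\mathbf T$ is its own centralizer in $H_z$. So the orbit of $z$ under the former has dimension $9$. It is open in the fixed locus, and there is at most one such orbit.
\end{proof}

\begin{prop}\label{boundary}
The set $\partial\cap\{a=0\}$ is finite, and $\dim\partial=1$.
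\end{prop}

\begin{proof}
By Lemmas \ref{sing} and \ref{count}, the stable points of $S$ outside $Z^0$ form a set of dimension at most $18$. Each of their orbits has dimension $18$, so there are finitely many such orbits. With Lemma \ref{strict}, this proves the first assertion. Since $a=0$ is an ample divisor on the projective variety $N'$, it follows that $\dim\partial\le1$.

For $a\in k$, let $z_a\in S'$ be the net
$$
f_1^2+ae_1f_1+e_1f_2+e_2f_1,\qquad f_2^2+ae_2f_2+e_1e_2,\qquad f_3^2+ae_3f_3 .
$$
If $a\ne0$, then $X$ is \'etale over $Y$ and has embedding dimension $4$ at $e=(0,0,1)$, $f=0$. So $z_a\notin Z^0$. As $Z^0$ is open, this also holds for $a=0$.

For $a\neq0$ the point $z_a$ is semistable, because $a$ is an invariant of weight $1$. At $z_0$ we have $F_1=u_1^2u_3$ and $F_2=u_2^2u_3$. Hence $F_1\wedge F_2$ is a nonzero vector fixed by the diagonal torus of $\SL_3$. A vector fixed by a maximal torus has a closed orbit. So some homogeneous $\SL_3$-invariant $I$ of positive degree does not vanish on it. By (\ref{shift}), $I(F_1\wedge F_2)$ is an invariant of positive weight on $S$. Thus $z_0$ is semistable too.

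We obtain a morphism ${\mathbf A}^1\to\partial$. It is not constant, since only the origin maps into the divisor $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
Lift the given finite set of non-classical surfaces to $N'-\partial$. Cut $N'$ with two general hypersurfaces of large degree through these points. By Proposition \ref{boundary} and Bertini's theorem, the result is an irreducible projective variety of dimension $8$ which misses $\partial$. If the surfaces are supersingular, cut the $9$-dimensional variety $\{a=0\}$ with one such hypersurface instead; it misses the finite set $\partial\cap\{a=0\}$. In both cases the image in $M\otimes k$ is the subvariety we want.

Since $N\to M$ is finite and surjective, it suffices to prove the remaining assertions for an irreducible complete subvariety $P\subset N\otimes k$ of positive dimension. By Lemma \ref{hodge}, a power of $b$ is a section of the inverse of an ample line bundle. So $b$ vanishes identically on $P$. A power of $a$ is a section of an ample line bundle, so it has a zero on $P$. Thus $P$ contains no classical surface and at least one supersingular surface. We may now regard $P$ as a closed subvariety of $N'$ disjoint from $\partial$.

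As $\partial$ is nonempty, $\dim P\le9$. Suppose that $\dim P=9$. The inverse image of $P$ in $S'$ then has a component of dimension $27$. Its closure is an $H$-invariant hypersurface, defined by an irreducible polynomial $F$. The group $H$ acts on $F$ by a character. This character is trivial on the scalars, hence on $\GL_3\ltimes{\rm Mat}_3$. So $F$ is an invariant of positive weight. Its zero locus in $N'$ is an ample divisor contained in $P$. By Proposition \ref{boundary}, $\partial$ contains a complete curve, and this divisor must meet it. This contradiction shows that $\dim P\le8$.
\end{proof}

\begin{Remark}
On the complete families above $\lambda$ is ample. So the restriction to classical surfaces in the last remark of [P] cannot simply be dropped; the relation that holds for all polarized families is $\lambda^{\otimes4}\simeq\ell^{\otimes16}$. Nor can the two open sets of Theorem \ref{main} (ii) be replaced by their union. Its complement, the supersingular locus, has codimension $2$ in the normal scheme $M$. Every function on the union therefore extends to $M$, and by (iii) it is constant on the ordinary locus in characteristic $2$.
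\end{Remark}

\end{document}
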